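# Divergent susceptibility and Yang-Lee zeros of the two-dimensional Hubbard model at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The square-lattice Hubbard model is analysed near the edge of the Mott plateau, in zero magnetic field and for $t^2/U\ll T\ll t$. We prove that in the thermodynamic limit the peak of the electronic susceptibility diverges as $T\to0$, at least as fast as $t^{-1}(\ln\ln (t/T))^{1/2}$. The divergence occurs at a distance of order $\sqrt{tT}$ from the band edge, and any power law for the doping on this scale must have $1/\delta<1$. At infinite $U$, every large lattice has a Yang-Lee zero within $(\pi/2+o(1))T$ of the real chemical potential axis. Independent quasiparticles place all zeros at least $\pi T$ from that axis, so no one-particle density of states reproduces this equation of state.

## 1. Introduction

The sign problem hampers Monte Carlo studies of the doped Hubbard model at low temperature. Barbour and Klepfish [1] proposed to search for its transitions through the Yang-Lee zeros [2]. Abraham, Barbour, Cullen, Klepfish, Pike and Sarkar [3] followed these zeros on lattices up to $10^2$ at $U=4t$. Using a scaling hypothesis, they inferred a finite-temperature transition with $1/\delta=\frac12\pm\frac13$, and hence a divergent susceptibility. They attributed it to a singular density of quasiparticle states.

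Other evidence for such a divergence is numerical or approximate. Ground-state simulations gave $1/\delta\approx\frac12$ [4]. A finite susceptibility maximum appears in the two-particle self-consistent approach [5], and a divergence in a large-$N$ expansion [6]. Exact diagonalization at $U=\infty$ on up to twenty sites finds a susceptibility that becomes almost independent of temperature [7].

The rigorous results known to us concern other regimes. Ueltschi [8] proved analyticity at high temperature and, for small $\beta t^2/U$, within the Mott gap. The fermionic Lee-Yang theorem [9] applies to the doped model in a staggered field stronger than the chemical potential. Zeros have been computed perturbatively [10], and phase separation has been proved for the Falicov-Kimball model [11].

In this work we prove the divergence at strong coupling, with no scaling hypothesis, and show that the density-of-states description fails there. Both results are asymptotic as $T\to0$, with the infinite-volume limit of the susceptibility bound taken first. They do not establish a singularity at fixed $T$, determine $\delta$, or cover $U=4t$.

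The physical mechanism is known. A hole moves best through aligned spins [12], and alignment costs a free energy $T\ln2$ per site. This produces the thermal polarons of Andreev and of Héritier and Lederer [13]. The analogous competition with exchange energy underlies the phase separation argument of Visscher and of Emery, Kivelson and Lin [14]. Our task is to control this picture without assuming that the region occupied by holes is fully polarized.

Section 2 reduces the thermal problem to the choice of that region. Section 3 treats the zeros and Section 4 the susceptibility. Section 5 discusses what remains open.

## 2. Hole representation and fugacity expansion of the partition function

We set $t=1$ and $\beta=1/T$. On an $L\times L$ lattice $\Lambda$ with $L$ even,

$$H=-\sum_{\langle ij\rangle,\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})+U\sum_i(n_{i\uparrow}-\tfrac12)(n_{i\downarrow}-\tfrac12)-\mu\sum_{i,\sigma}n_{i\sigma}.$$

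Let $m_i$ project on site $i$ being empty, let $N=\sum m_i$, and let $N_d$ count doubly occupied sites. Put $\nu=4-U/2-\mu$. Then $K=H+(U/4+\mu)|\Lambda|$ equals the hopping term plus $(4-\nu)N+(U-4+\nu)N_d$. Define

$$Z=2^{-|\Lambda|}\,{\rm Tr}\,e^{-\beta K},\qquad P_L=\frac{T\ln Z}{|\Lambda|},\qquad P=\lim_{L\to\infty}P_L .$$

The limit is the same for open and periodic boundaries. The doping is $x=P'(\nu)$, and the susceptibility is $\chi_L=\partial\langle n\rangle/\partial\mu=P_L''(\nu)$.

Below, $c$ and $C$ are positive absolute constants that may change from line to line, and $T$ is sufficiently small. We write

$$\tau=T\ln2,\qquad \ell=\lfloor T^{-1/4}\rfloor,\qquad \epsilon=T^{1/40}.$$

**Finite $U$.** For $|\nu|\le1$ and large $U$,

$$0\le P_U-P_\infty\le C/U. \tag{1}$$

The first inequality follows by compressing $K$ to $N_d=0$. For the second, split the hopping into the parts that move holes, move doubly occupied sites, and change $N_d$. The second part is at least $-4N_d$. On each bond the third is $V+V^\dagger$, where $\|V\|\le2$ and $V$ creates a double occupancy on that bond. By the Cauchy-Schwarz inequality its sum over bonds is at least $-UN_d/2-C|\Lambda|/U$.

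In the resulting lower bound on $K$, doubly occupied sites are immobile and cost at least $U/4$ each. The other sites carry the $U=\infty$ model, whose trace is at most that on all of $\Lambda$. Hence $Z_U\le Z_\infty e^{C\beta|\Lambda|/U}(1+e^{-\beta U/4})^{|\Lambda|}$, which gives (1).

**Infinite $U$.** From now on $U=\infty$ unless stated otherwise. Then

$$Z=1+a_1z+a_2z^2+\dots,\qquad z=e^{\beta\nu},$$

is a polynomial with positive coefficients. Represent $c^\dagger_{i\sigma}$ as $(-1)^{i_1+i_2}A_{i\sigma}$, where $A_{i\sigma}=a^\dagger_{i\sigma}f_i$. Here $f$ is a fermionic hole, $a$ is a bosonic spin, and each site holds exactly one of them. Permutations of sites act unitarily by relabelling, and $X_{ij}$ denotes a transposition. For $i\ne j$ put $\gamma_{ij}=\sum_\sigma A^\dagger_{i\sigma}A_{j\sigma}$ and

$$h_{ij}=m_i+m_j-\gamma_{ij}-\gamma_{ji}=(1-X_{ij})q_{ij}\ge0,$$

where $q_{ij}$ projects on at least one of $i,j$ being empty. Then $K=H_0-\nu N$ with $H_0=\sum_{\langle ij\rangle}h_{ij}$.

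For finite $\Omega\subset\mathbb Z^2$, let $E_\nu(\Omega)$ be the minimum of $\langle K\rangle$ over states with no holes outside $\Omega$. Define

$$G_\nu(\Omega)=E_\nu(\Omega)+\tau|\Omega| .$$

The spins outside $\Omega$ are free, so $Z\ge e^{-\beta G_\nu(\Omega)}$ for $\Omega\subset\Lambda$. Product states show that $G_\nu$ is subadditive on disjoint sets. Therefore, if the translates of $\Omega$ by a lattice of cell area $a$ are disjoint,

$$P(\nu)\ge-G_\nu(\Omega)/a. \tag{2}$$

**Kinetic energy of a block.** For a $b\times b$ block $B$ with $b\ge3$, let $H_B$ be the sum of $h_{ij}$ over its internal bonds. Let $N_B$ be its hole number and $S_B$ its total spin. The integer $d_B=(b^2-N_B)/2-S_B$ measures the departure from saturation. These operators commute.

**Lemma 1.** $H_B\ge cb^{-2}(N_B-1)$ and $H_B\ge cb^{-4}d_BN_B$.

The path comparison below resembles that used for the fifteen puzzle [15]. The anticommutator bound is in the spirit of Trugman [16].

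*Proof.* On a $3\times3$ square $\Delta$, a null vector of $H_\Delta$ is unchanged when a hole is exchanged with a neighbour. With two or more holes it vanishes, since the holes can be slid together and are fermions. With one hole it is invariant under all permutations, by Nagaoka's argument [12]. Indeed, circling a plaquette realizes every rearrangement of its three two-valued spins, and the hole can reach a plaquette containing any given pair of adjacent spins without disturbing them. Since the space is finite dimensional, every permutation $X$ of $\Delta$ satisfies

$$\|(1-X)q_\Delta\psi\|^2\le C\langle H_\Delta\rangle,$$

where $q_\Delta$ projects on $\Delta$ containing a hole.

Join $i,j\in B$ by a path with at most one corner. A hole at $i$ can be transposed with the content of $j$ as follows. Walk it next to $j$, carry it back together with that content, exchange the two, and walk it forward to $j$. Each step permutes at most three consecutive sites of the path, one of which holds this hole. There are at most $Cb$ steps, and each triple is used a bounded number of times. Telescoping gives

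$$\langle h_{ij}\rangle\le\|m_j(1-X_{ij})\psi\|^2\le Cb\sum_{\Delta}\langle H_\Delta\rangle,$$

summed over the squares $\Delta\subset B$ that meet the path. Each square meets at most $Cb^3$ paths. Thus $\mathcal K:=\sum_{i<j}h_{ij}\le Cb^4H_B$.

Put $v=b^2$ and $A_\sigma=\sum_{i\in B}A_{i\sigma}$. Then

$$\sum_\sigma\{A_\sigma,A^\dagger_\sigma\}=v+N_B,\qquad \sum_\sigma A_\sigma^\dagger A_\sigma=2N_B+\sum_{i\ne j}\gamma_{ij}.$$

Hence $\mathcal K=(v-1)N_B-\sum_{i\neq j}\gamma_{ij}\ge v(N_B-1)$. This proves the first bound, and also the second when $N_B\ge2$.

For $N_B=1$ the electrons carry the Young diagram with rows $(v-1-d_B,d_B)$. The operator $\sum\gamma_{ij}$ is the sum of the transpositions involving the hole. By the Jucys-Murphy theorem [17], its eigenvalues are the contents (column minus row) of the boxes that can be added to this diagram. They are at most $v-1-d_B$, so $\mathcal K\ge d_B$. ∎

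For any state define $u_i=\langle m_i\rangle^{1/2}$ and $e_{ij}=\langle h_{ij}\rangle$. Since $|\langle\gamma_{ij}\rangle|\le u_iu_j$, we have

$$e_{ij}=(u_i-u_j)^2+r_{ij},\qquad r_{ij}\ge0 .$$

Write $m(B)=\sum_{i\in B}u_i^2$ and $e(B)=\langle H_B\rangle$. If the holes lie in $\Omega$, then

$$m(B)\le Cb^2e(B)\quad\text{when }|\Omega\cap B|\le b^2/2, \tag{3}$$

$$m(B)\le2b^{-2}|\Omega\cap B|+Cb^2e(B)\quad\text{always}. \tag{4}$$

Here (3) is the Poincaré inequality for a function that vanishes on half of $B$. In the remaining case (4) follows from Lemma 1.

**Removing holes.** For $0\le\varphi_i\le1$ define

$$e^\varphi_{ij}=(\varphi_iu_i-\varphi_ju_j)^2+\varphi_i\varphi_jr_{ij},\qquad \mathcal E_\nu[\varphi]=\sum_{\langle ij\rangle}e^\varphi_{ij}-\nu\sum_i\varphi_i^2u_i^2 .$$

**Lemma 2.** If $\varphi u$ vanishes outside $\Omega'$, then $E_\nu(\Omega')\le\mathcal E_\nu[\varphi]$.

*Proof.* At every site apply the channel with Kraus operators $1-(1-\varphi_i)m_i$ and $(1-\varphi_i^2)^{1/2}A_{i\uparrow}$. It never creates a hole. It multiplies $\langle m_i\rangle$ by $\varphi_i^2$ and $\langle\gamma_{ij}\rangle$ by $\varphi_i\varphi_j$. The new state has its holes in $\Omega'$ and has energy $\mathcal E_\nu[\varphi]$. ∎

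**The threshold.** Let $\nu_*$ be the largest $\nu$ for which $G_\nu(\Omega)\ge0$ for all finite $\Omega$. Then

$$c\sqrt T\le\nu_*\le\sqrt{8\pi\tau}. \tag{5}$$

Summing (4) over blocks of side $\ell$ gives $\nu\langle N\rangle\le\langle H_0\rangle+\tau|\Omega|$ for $\nu\le c\sqrt T$, which is the lower bound. In a fully polarized state the holes are free fermions with dispersion $\varepsilon(k)=4-2\cos k_1-2\cos k_2\le|k|^2$. For large squares this gives $E_\nu/|\Omega|\le-\nu^2/8\pi+o(1)$, which is the upper bound.

The next lemma is an approximate converse of (2). Let $\mathcal S$ denote the von Neumann entropy, and put $F(\rho)=\langle H_0\rangle+\tau|\Lambda|-T\mathcal S(\rho)$.

**Lemma 3.** Let $\Lambda$ be an open square tiled by blocks of side $b=\lfloor\epsilon^3\ell\rfloor$. Suppose that $0\le\nu\le5\sqrt T$ and $G_\nu(\Omega)\ge0$ for all $\Omega\subset\Lambda$. Then every state $\rho$ on $\Lambda$ satisfies

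$$F(\rho)\ge(\nu-C\epsilon\sqrt T)\langle N\rangle-C\epsilon T|\Lambda| .$$

If $\rho$ has at most one hole, the hypothesis is needed only with $E_\nu$ restricted to states with at most one hole.

*Proof.* We first measure which blocks are nearly saturated. Put $v=b^2$. Let $\vartheta(d)$ equal $0$ for $d\le\epsilon^2v$, equal $\pi/2$ for $d\ge2\epsilon^2v$, and be linear in between. For each union $\mathcal M$ of blocks use the measurement operator

$$Y_{\mathcal M}=\prod_{B\subset\mathcal M}\cos\vartheta(d_B)\prod_{B\not\subset\mathcal M}\sin\vartheta(d_B),\qquad\sum_{\mathcal M}Y_{\mathcal M}^2=1 .$$

These operators commute with every $m_i$ and with hopping inside a block. A hop between two blocks changes each of their $d_B$ by at most one. After summing over outcomes, its matrix elements are multiplied by two cosines of increments of $\vartheta$. The mean energy therefore rises by at most $C(\epsilon^2v)^{-2}\langle N\rangle\le C\epsilon\sqrt T\langle N\rangle$.

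The measurement is a unital channel with $2^{|\Lambda|/v}$ outcomes, so the mean entropy falls by at most $|\Lambda|/v\le\epsilon|\Lambda|$. It thus suffices to prove the inequality for the state following each outcome $\mathcal M$.

In that state $d_B\le2\epsilon^2v$ for $B\subset\mathcal M$. For given hole positions, such a block has at most $(v+1)\sum_{d\le2\epsilon^2v}\binom vd\le e^{C\epsilon v}$ spin states. Applying the Gibbs variational inequality with the weight $T^N$ gives

$$\mathcal S\le\langle N\rangle\ln\beta+(|\Lambda|-|\mathcal M|)\ln2+C\epsilon|\Lambda| . \tag{6}$$

On the other blocks $d_B\ge\epsilon^2v$, so Lemma 1 gives $m(\Lambda\setminus\mathcal M)\le C\epsilon^4\ell^2\langle H_0\rangle$. Put $s=\epsilon/\ell$ and $\Omega=\{u>s\}$. Then

$$\tau|\Omega|\le\tau|\mathcal M|+C\epsilon^2\langle H_0\rangle .$$

Choose $\varphi$ so that $\varphi u=(u-s)_+$. Then $e^\varphi_{ij}\le e_{ij}$, and $u^2-(u-s)_+^2\le2su\le\epsilon u^2+\epsilon\ell^{-2}$. Lemma 2 and the hypothesis give

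$$0\le(1+C\epsilon^2)\langle H_0\rangle+\tau|\mathcal M|-(\nu-C\epsilon\sqrt T)\langle N\rangle+C\epsilon T|\Lambda| .$$

Divide by $1+C\epsilon^2$ and combine with (6), using $T\ln\beta\le\epsilon\sqrt T$. No step has increased the number of holes, which gives the last assertion. ∎

## 3. Yang-Lee zeros at low temperature and large lattice size

**Theorem 1.** Let $U=\infty$ and let $T$ be sufficiently small. On every periodic lattice with even $L\ge CT^{-1/4}$, the partition function has a zero with

$$|{\rm Im}\,\nu|\le\Big(\frac\pi2+e^{-c/\sqrt T}\Big)T .$$

For each such $L$ and $T$, the same holds for all sufficiently large finite $U$.

*Proof.* We show that $Z$ becomes exponentially large while its one-hole term is still negligible.

We first bound the lowest Dirichlet eigenvalue $\lambda(\Omega)$ of the lattice Laplacian, refining the Fourier argument of Li and Yau [18]. Let $u$ be real, normalized and supported in $\Omega$, and put $n=|\Omega|$. For a suitable phase $\phi$ we have $|\hat u(k)|=\sum u_i\cos(k\cdot i-\phi)$. Hence

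$$|\hat u(k)|^2\le\tfrac12\big(n+|\hat1_\Omega(2k)|\big).$$

For large $n$ and $y\le1$, Plancherel's theorem bounds the integral of $|\hat 1_\Omega(2k)|^2$ over the disc $|k|^2\le4\pi y/n$ by $n/4$, with measure $d^2k/4\pi^2$. By Cauchy-Schwarz, that disc carries at most $y/2+\sqrt y/4$ of the weight of $|\hat u|^2$. Since $\varepsilon(k)\ge(1-o(1))\min\{|k|^2,4\pi/n\}$,

$$\lambda(\Omega)\ge(1-o(1))\frac{4\pi}n\int_0^1\Big(1-\frac y2-\frac{\sqrt y}4\Big)dy=(1-o(1))\frac{7\pi}{3n}.$$

Thus $\lambda\ge7/n$ for large $n$, while $\lambda\ge c$ for bounded $n$. For small $T$ it follows that $\lambda(\Omega)+\tau|\Omega|\ge\nu_1:=2\sqrt{7\tau}$ for every nonempty $\Omega$. A state with at most one hole in $\Omega$ has $\langle K\rangle\ge\min\{0,\lambda(\Omega)-\nu\}$. The one-hole hypothesis of Lemma 3 therefore holds at $\nu_1$.

Let $\rho$ be the one-hole Gibbs state on the torus, so that $F(\rho)=-T\ln a_1$. Take a side $R<L$, divisible by $b$, with $R/\ell$ close to a large constant. Choose $g$ supported in an $R\times R$ square with $\sum g_i^2=1$ and $\sum_{\langle ij\rangle}(g_i-g_j)^2\le CR^{-2}$.

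Measure the position of the hole, using the $|\Lambda|$ translates of $g$ as measurement operators. The mean energy rises by at most $CR^{-2}$, and the mean entropy falls by at most $\ln|\Lambda|$. After each outcome the hole lies in a square. By subadditivity of entropy, restricting the state to that square does not increase $F$. Lemma 3 gives

$$-T\ln a_1\ge\nu_1-CR^{-2}-C\epsilon\sqrt T-C\epsilon TR^2-T\ln|\Lambda| .$$

Fix $R/\ell$ large and then take $T$ small. At $\nu=2\sqrt{6.5\,\tau}$ we obtain

$$a_1z\le|\Lambda|e^{-c/\sqrt T}. \tag{7}$$

At this $\nu$ we have $\nu^2/8\pi>1.03\,\tau$. The fully polarized states give $T\ln Z\ge\sum_k(\nu-|k|^2)_+-\tau|\Lambda|$. Comparing the sum with its integral for $L\ge C\ell$ yields

$$\ln Z\ge|\Lambda|/100. \tag{8}$$

Now write $Z=\prod_j(1-z/z_j)$, so that $a_1=-\sum_j{\rm Re}(1/z_j)$. Suppose every zero has $|\arg z_j|\ge\pi/2+\alpha$ with $\alpha>0$. Then

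$$\ln Z\le\sum_j\frac z{|z_j|}\le\frac{a_1z}{\sin\alpha}.$$

By (7) and (8), $\sin\alpha\le100\,e^{-c/\sqrt T}$. This proves the bound, after decreasing $c$. For fixed $L$ and $T$, $Z_U\to Z_\infty$ locally uniformly in $\nu$ as $U\to\infty$. Hurwitz's theorem gives the last assertion. ∎

Suppose the doping on such a lattice were a Fermi integral $\int d\omega\,\mathcal N(\omega)/(1+e^{\beta(\omega-\nu)})$, as in the interpretation of Ref. [3]. Allow $\mathcal N$ to be any finite measure independent of $\nu$, even one depending on $T$ and $L$. This integral is analytic for $|{\rm Im}\,\nu|<\pi T$, whereas $P_L'$ has a pole at every zero of $Z$. Theorem 1 therefore excludes every such density of states.

## 4. Scaling near the Mott edge and the singularity of the susceptibility

**Theorem 2.** Let $T$ be sufficiently small and $T^{-21/20}\le U\le\infty$. There is a $\nu_c(T)$, with $c\sqrt T\le\nu_c\le\sqrt{8\pi T\ln2}$, such that:

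1. $0\le P(\nu)\le CT^{41/40}$ for $-1\le\nu\le\nu_c$.
2. For every $A$ with $C\le A\le c\sqrt{\ln\ln\beta}$, there is a $y$ with $\exp(-e^{CA^2})\le y\le C/A$ and
$$P(\nu_c+y\sqrt T)\ge Ay^2T .$$
3. For all sufficiently large $L$,
$$\max_{|\nu-\nu_c|\le\sqrt T}\chi_L(\nu)\ge c\sqrt{\ln\ln\beta}.$$

Define $\nu_c=\nu_*-C\epsilon\sqrt T$, with $C$ from Lemma 3. Apply that lemma at $\nu_*$ to the Gibbs state at $\nu_c$. This gives $P_\infty(\nu_c)\le C\epsilon T$. Since $P_\infty$ is nonnegative and increasing, part 1 follows from (1).

For part 2 it suffices, again by (1), to take $U=\infty$. We cut a piece out of an optimal region and repeat it periodically. The piece must have little weight on its boundary and must pack densely.

**The optimal region.** Fix $\nu=\nu_*+\epsilon\sqrt T$. Some finite set has $G_\nu<0$. Let $\Omega$ minimize $G_\nu$ among its subsets, so that $\Omega$ is nonempty. Let $u$ and $e$ refer to a ground state on $\Omega$. Define the weight

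$$w(i)=\ell^2\Big(\tau+\sum_{j\sim i}e_{ij}\Big)\quad(i\in\Omega),\qquad w(i)=0\quad(i\notin\Omega),$$

and extend it additively to sets. Divide $\mathbb Z^2$ into cells of side $\ell$. By (4), every cell $Q$ has $m(Q)\le Cw(Q)$.

We use two bounds that hold when $|\varphi_i-\varphi_j|\le1/d$:

$$e^\varphi_{ij}\le(\sqrt{e_{ij}}+u_j/d)^2,\qquad e^\varphi_{ij}\le u_j^2/d^2\ \text{ if }\varphi_i=0. \tag{9}$$

The next lemma is a many-body version of the nondegeneracy estimate for free boundaries [19].

**Lemma 4.** There is an absolute constant $\theta\in(0,1)$ with the following property. If a cell $Q$ meets $\Omega$, then $Q$ and its eight neighbours have total weight at least $\theta$.

*Proof.* Let $Q_k$ consist of the sites within sup-distance $\lfloor2^{-k}\ell\rfloor$ of $Q$. Put $w_k=w(Q_k)$, and suppose $w_0<\theta$.

We have $|\Omega\cap Q_k|\le C\ell^2w_k$. If this set is nonempty, cover $Q_k$ by blocks inside it, overlapping at most four times, with side $\max\{3,\lceil(2|\Omega\cap Q_k|)^{1/2}\rceil\}$. Then (3) gives $m(Q_k)\le Cw_k^2$.

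For $2^k\le\ell/8$, let $\varphi$ vanish on $Q_{k+1}$ and equal one on the outer layer of $Q_k$ and beyond, with slope at most $C2^k/\ell$. Minimality and Lemma 2 give

$$\mathcal E_\nu[\varphi]\ge\mathcal E_\nu[1]+\tau|\Omega\cap Q_{k+1}| .$$

Use the second bound of (9) on the bonds touching $Q_{k+1}$, and the first on the other bonds of $Q_k$. The result is

$$w_{k+1}\le C\Big(2^k\sqrt{w_k\,m(Q_k)}+4^km(Q_k)\Big)\le C4^kw_k^{3/2}.$$

For small $\theta$, induction gives $w_k\le\theta16^{-k}$. At the last step $w(Q)\le C\theta\ell^{-4}$. This is less than $\ell^2\tau$, the least weight of one site of $\Omega$. Hence $Q$ does not meet $\Omega$. ∎

For a finite set $D$ of cells, let $\partial D$ consist of the cells within sup-distance one of both $D$ and its complement. Put $D^\circ=D\setminus\partial D$. Let $a(D)$ be the least cell area, counted in cells, of a lattice whose translates of $D$ are disjoint.

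**Lemma 5.** For $0<y\le1$,

$$P(\nu+y\sqrt T)\ge T\,\frac{c\,y\,w(D^\circ)-Cw(\partial D)}{a(D)} .$$

*Proof.* Using sup-distances between sites, put

$$\varphi_i=\min\{1,{\rm dist}(i,D^c)/\ell\},\qquad \varphi'_i=\min\{1,{\rm dist}(i,D)/\ell\}.$$

On any bond with an endpoint outside $\partial D$, one of these functions equals one at both ends and the other vanishes. On the remaining bonds use (9) and $m(Q)\le Cw(Q)$. This gives

$$\mathcal E_\nu[\varphi]+\mathcal E_\nu[\varphi']\le E_\nu(\Omega)+C\ell^{-2}w(\partial D).$$

By minimality and Lemma 2, $\mathcal E_\nu[\varphi']+\tau|\Omega\setminus D|\ge G_\nu(\Omega)$. Therefore

$$\mathcal E_\nu[\varphi]+\tau|\Omega\cap D|\le C\ell^{-2}w(\partial D). \tag{10}$$

Put $\bar m=\sum\varphi_i^2u_i^2$. The left side of (10) is at least $w(D^\circ)/2\ell^2-\nu\bar m$. Hence $\bar m\ge cw(D^\circ)-Cw(\partial D)$. Raising $\nu$ by $y\sqrt T$ lowers $\mathcal E_\nu[\varphi]$ by $y\sqrt T\bar m$, so

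$$G_{\nu+y\sqrt T}(\Omega\cap D)\le\sqrt T\,\big(Cw(\partial D)-c\,y\,w(D^\circ)\big).$$

Apply (2) with area $\ell^2a(D)$, and recall that $P\ge0$. ∎

**Choice of the piece.** Regard the cells as points of $\mathbb Z^2$. By Lemma 4, every point in the support of $w$ is the centre of a $3\times3$ square of weight at least $\theta$. The next lemma uses only this fact. Its last case rests on the principle that a curve of controlled length is nearly straight at some scale [20].

**Lemma 6.** For every large $A$ there is a finite set $D$ with $w(D^\circ)\ge\theta$, $a(D)\le\exp(e^{CA^2})$ and

$$w(\partial D)\le\frac{w(D^\circ)}A\,\min\Big\{1,\frac{w(D^\circ)}{a(D)}\Big\}. \tag{11}$$

*Proof.* With a large constant $C_1$, put

$$A_1=324A,\quad n=\lceil C_1A^2\rceil,\quad M=16^n,\quad k_0=\lceil C_1A_1^2\rceil,\quad R_0=100k_0M^{M^2}.$$

Then $R_0\le\exp(e^{CA^2})$. Call two points of the support linked if their sup-distance is at most two. There are three cases.

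*Case 1: some linked component has diameter at most $R_0$.* Let $D$ consist of the points within distance one of that component. Then $w(\partial D)=0$, $w(D^\circ)\ge\theta$ and $a(D)\le(R_0+3)^2$.

*Case 2: for some $R\in[A_1,R_0]$, the largest weight $W$ of an $R\times R$ square is at least $A_1R$.* Enlarge a heaviest square by $1,\dots,R-1$ layers. The resulting boundaries lie in a square of side $3R$, whose weight is at most $9W$, and they cover each point at most twice. One enlargement therefore has

$$w(\partial D)\le36W/R,\qquad w(D^\circ)\ge W,\qquad a(D)\le9R^2 .$$

These imply (11).

*Case 3: neither of the above holds.* The support then contains a linked path of distinct points with $k_0M^{M^2}$ steps. Let $f(k)$ be the largest Euclidean distance between two of its points at most $k$ steps apart. Clearly $f(k)\le3k$ and $f(jk)\le jf(k)$.

Any $k+1$ consecutive points, together with their neighbours, weigh at least $\theta k/9$ and fit in a square of side at most $2f(k)+3$. Since Case 2 fails, $f(k)\ge ck/A_1$ for $k\ge k_0$.

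The ratio $f(k)/k$ therefore cannot fall by a factor $1-1/M$ at each of the $M^2$ steps $k\to Mk$ starting from $k_0$. So for some $k\geq k_0$,

$$R:=f(Mk)\ge(M-1)f(k).$$

Take a subpath of at most $Mk$ steps whose ends are a distance $R$ apart. For each of its points, the sum of the distances to the two ends is at most $(M+1)f(k)$. The subpath thus lies in an ellipse whose minor semi-axis is at most $\sqrt Mf(k)\le2\cdot4^{-n}R$. It has at least $R/3$ points.

Place the origin at the midpoint of the chord. After interchanging the axes if necessary, the chord has slope $\alpha$ with $|\alpha|\le1$. Consider

$$D(p,q)=\{\xi:\ |\xi_1|\le p,\ |\xi_2-\alpha\xi_1|\le q\},$$

with $R\le p\le2R$ and $q_0\le q\le2^nq_0$, where $q_0=4^{1-n}R$. Note that $q_0\ge f(k)$ is large and that $q\le R/n$. Each $D(p,q)^\circ$ contains the subpath and its neighbours. Hence

$$w(D^\circ)\ge\theta R/27,\qquad a(D)\le CRq .$$

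All these sets and their boundaries lie in a square of side about $7R$, of weight at most $CA_1R$. Averaging over $p$, we can choose it so that the two short sides of $\partial D$ weigh at most $CA_1$ for every $q$.

Let $s(q)$ be the weight of the two long sides. Since $\int s(q)\,dq\le CA_1R$ and $\int dq/q=n\ln2$, some $q$ has $s(q)\le CA_1R/(nq)$. Using $q\le R/n$, we obtain

$$\frac{w(\partial D)}{w(D^\circ)}\le\frac{CA_1}{nq},\qquad\frac{w(D^\circ)}{a(D)}\ge\frac cq .$$

For large $C_1$ these imply (11). ∎

**Proof of parts 2 and 3.** Apply Lemma 6 with $A'=C_2A$, and let $\kappa$ be the minimum appearing in (11). Put $y'=C_3\kappa/A'$, with $C_3$ so large that the boundary term in Lemma 5 is at most half of the bulk term. Then

$$P(\nu+y'\sqrt T)\ge c\,y'\kappa T\ge cA'y'^2T,\qquad \exp(-e^{CA^2})\le y'\le C/A .$$

In the stated range of $A$ we have $y'\ge T^{1/160}\gg\epsilon$. Hence $\nu+y'\sqrt T=\nu_c+y\sqrt T$ with $y'\le y\le2y'$. Taking $C_2$ large proves part 2.

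With $\Delta=y\sqrt T$, parts 1 and 2 give

$$P(\nu_c+\Delta)-2P(\nu_c)+P(\nu_c-\Delta)\ge Ay^2T-CT^{41/40}\ge\tfrac12A\Delta^2. \tag{12}$$

This is a statement about the infinite system. For large $L$ it holds for $P_L$ with $A/3$ in place of $A/2$. Thus $\chi_L\ge A/3$ somewhere within $\Delta$ of $\nu_c$. Taking the largest allowed $A$ proves part 3. ∎

**The critical exponent.** Suppose that along a sequence $T\to0$ the scaled doping $T^{-1/2}x(\nu_c+y\sqrt T)$ converges to a function $\mathcal X(y)$. By part 1 and convexity, $\mathcal X$ vanishes for $y<0$, and $P/T$ converges locally uniformly to $\int_0^y\mathcal X$. For fixed $A$, part 2 supplies a $y$ in a compact subinterval of $(0,C/A]$, so it survives the limit. Since $A$ is arbitrary,

$$\limsup_{y\downarrow0}\mathcal X(y)/y=\infty .$$

If $\mathcal X(y)$ is asymptotically proportional to $y^{1/\delta}$, then necessarily $1/\delta<1$. A jump counts here as $1/\delta=0$.

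## 5. Discussion and outlook

Ref. [3] inferred $1/\delta<1$ and a divergent susceptibility from small lattices and hyperscaling. Theorem 2 proves both in the strong-coupling, low-temperature scaling limit of the infinite lattice. The divergence is an effect of correlations, since free holes near this band edge have a bounded susceptibility, of size $1/4\pi t$. Theorem 1 shows that at infinite $U$ no rigid density of quasiparticle states can account for the thermodynamics.

We do not expect the bounds to be sharp. The heuristic comparison of a paramagnet with a saturated Fermi sea suggests a first-order transition at $\nu=\sqrt{8\pi T\ln2}$, with zeros reaching the real axis. We have not proved this. Our slow rate comes from Case 3 of Lemma 6, which allows the optimal region to be a sparse network of winding filaments. Excluding such networks would give a jump of the scaled doping. A singularity at fixed temperature would also require control of the interface between the two phases on all length scales.
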